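\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\sG}{\mathsf G}
\newcommand{\sV}{\mathsf V}
\newcommand{\sv}{\mathsf v}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\N}{\mathrm N}
\DeclareMathOperator{\snr}{snr}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Adv}{Adv}

\title{An iterative list algorithm for matching Gaussian matrices\\ at every correlation above the information threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

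\begin{abstract}
Ding and Li showed that two Gaussian Wigner matrices with constant correlation $\rho$ can be matched in polynomial time, with an exponent of order $\rho^{-28}$. We give an algorithm whose exponent is $(1+o(1))\rho^{-2}\log\rho^{-2}$ as $\rho\to0$, and which succeeds down to the information threshold $\rho^2=4\log n/n$. We also prove that $(1+o(1))\rho^{-2}\log\rho^{-2}$ is the treewidth at which subgraph statistics, of unrestricted degree, begin to see the correlation. For Erd\H{o}s--R\'enyi graphs of density $n^{-\alpha+o(1)}$ we obtain the exponent $\rho^{-2/(1-\alpha)}$ up to powers of $\log\rho^{-2}$, with a corresponding treewidth lower bound.
\end{abstract}

\section{Introduction}

This paper asks how the cost of matching two correlated Wigner matrices depends on their correlation. Let $V$ and $\sV$ be sets of size $n$, and let $\pi:V\to\sV$ be a uniformly random bijection. We observe symmetric matrices $G$ and $\sG$, indexed by $V$ and $\sV$. Given $\pi$, the pairs $(G_{u,v},\sG_{\pi(u),\pi(v)})$ attached to the edges $\{u,v\}$ of the complete graph on $V$ are independent with a known law $\mathbf F$. Both marginals of $\mathbf F$ have mean $0$ and variance $1$, and their correlation $\rho\in(0,1]$ may depend on $n$. Throughout,
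\[
\ell=\log\rho^{-2}.
\]

\begin{Theorem}\label{thm-main}
Fix $\epsilon,\eta>0$, and let $\mathbf F$ be bivariate normal with $\rho^2\ge(4+\epsilon)\log n/n$. There are a constant $C=C(\eta)$ and a deterministic algorithm with running time
\[
O\big(n^{(1+\eta)\rho^{-2}\ell+C}\big)
\]
that recovers $\pi$ from $(G,\sG)$ with probability tending to $1$.
\end{Theorem}

The range of $\rho$ is optimal, since no estimator succeeds when $\rho^2\le(4-\epsilon)\log n/n$ \cite{Gan20,WXY21}. The method also applies to correlated Erd\H{o}s--R\'enyi graphs of density $q$, where both marginals of $\mathbf F$ are standardized Bernoulli$(q)$ laws.

\begin{Theorem}\label{thm-ER}
Fix $\alpha\in[0,1)$ and $\rho\in(0,1]$, and let $q=n^{-\alpha+o(1)}\le1/2$. In the Erd\H{o}s--R\'enyi model, $\pi$ can be recovered with probability tending to $1$ in time $O(n^{K+3})$, where
\[
K\le C(\alpha)\,\rho^{-2/(1-\alpha)}(1+\ell)^{(1+\alpha)/(1-\alpha)}.
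\]
\end{Theorem}

Our third result is evidence that these exponents are the right ones. For a loopless multigraph $S$ on $V$ with edge multiplicities $S(e)$, put $h_S(G)=\prod_e h_{S(e)}(G_e)$, where the $h_k$ are the orthonormal Hermite polynomials. In the Erd\H{o}s--R\'enyi model only simple graphs are allowed. Let $\Pb$ be the law of $(G,\sG)$ and $\Qb$ the product of its two marginals. For a family $\mathcal H$ of multigraphs that is closed under isomorphism, define
\[
\Adv(\mathcal H)=\sup_f\frac{\E_\Pb f-\E_\Qb f}{\sqrt{\Var_\Qb f}}\,,
\]
where $f$ ranges over nonconstant finite sums $\sum_{S\in\mathcal H}h_S(G)g_S(\sG)$ with square-integrable $g_S$. Let $\mathcal T_w$ consist of all multigraphs of treewidth at most $w$, and $\mathcal D_D$ of all multigraphs with at most $D$ edges. Let $\mathcal T_w^\alpha$ consist of the simple graphs in $\mathcal T_w$ in which every component has at most $1/\alpha$ times as many edges as vertices.

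\begin{Theorem}\label{thm-lower}
Put $w^*=\rho^{-2}\ell$ and $D^*=\frac e2\rho^{-2}\ell^2$. For $\eta\in(0,1)$ there are $\rho_0,C>0$ such that (i) and (ii) hold in the Gaussian model whenever $\rho\le\rho_0$.
\begin{enumerate}
\item[(i)] For every $n$, both $\Adv(\mathcal T_{(1-\eta)w^*})$ and $\Adv(\mathcal D_{(1-\eta)D^*})$ are at most $C\rho$.
\item[(ii)] For $n\ge Cw^*$, both $\Adv(\mathcal T_{(1+\eta)w^*})$ and $\Adv(\mathcal D_{(1+\eta)D^*})$ are at least $1/\rho$.
\end{enumerate}
In the Erd\H{o}s--R\'enyi model (i) holds for every $q$, and so does the following.
\begin{enumerate}
\item[(iii)] For $\alpha\in(0,1)$ there are $c,C,\rho_0>0$ such that $\Adv(\mathcal T^\alpha_w)\le C\rho\ell$ whenever $\rho\le\rho_0$ and $w\le c\rho^{-2/(1-\alpha)}$.
\end{enumerate}
\end{Theorem}

\subsection{Background and related works}

The first efficient algorithms for these models needed $\rho\to1$ \cite{DMWX21,FMWX22}. Constant correlation was reached in quasi-polynomial time in \cite{BCL19}. It was then reached in polynomial time for $\rho$ close to $1$ \cite{MRT21} and for $\rho^2$ above Otter's constant \cite{MWXY22}. Ding and Li removed every threshold on a constant $\rho$, first for Gaussian matrices \cite{DL22} and then for graphs of density $n^{-\alpha+o(1)}$ \cite{DL23}. Li \cite{Li24} made the Gaussian algorithm robust to corruptions. These three algorithms guess $K$ true pairs, called seeds, by exhaustive search, so their exponents exceed $K$. In \cite{DL22} the number $K$ is of order $\rho^{-28}$, and it is no smaller in the two later papers.

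The closest recent work is by Huang, Jiao, Li and Li \cite{HJLL26}. They match random geometric graphs by counting paths decorated with seeds, and they expect this to extend to models with independent edges. Their signal-to-noise calculation asks for more than $\rho^{-4}$ seeds, with $\rho$ the edge correlation. For vanishing $\rho$ one can guess $O(\rho^{-2}\log n)$ seeds and finish in a single step \cite{DCK19,MX20}. Theorem~\ref{thm-main} replaces this $\log n$ by $\ell$. That changes the order of the exponent when $\rho=n^{-o(1)}$, and only its leading constant when $\rho$ is polynomially small.

On the negative side, Ding, Du and Li \cite{DDL23} bounded the advantage of polynomials of degree $O(\rho^{-1})$ for Erd\H{o}s--R\'enyi graphs. Such bounds for testing bear on matching because the overlap of a recovered matching gives a test. Even and Ganassali \cite{EG25} proved a low-degree bound for estimation in the Gaussian model, up to a smaller power of $\rho^{-1}$. For planted clique, Kunisky and Mao \cite{KM26} recently related running-time exponents to the enumeration of graphs of bounded treewidth. We take the same point of view.

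\subsection{Our contributions}

\begin{itemize}
\item We lower the exponent to $(1+o(1))\rho^{-2}\ell$ and allow every $\rho$ above the information threshold. For $\rho$ at least a small negative power of $n$, the same bound holds for all sub-Gaussian $\mathbf F$, and $\rho^{-2}(\ell+\log(1+\ell)+C)$ given seeds suffice for exact recovery in cubic time.
\item Our iteration keeps a shrinking list of candidates for each vertex. Each round uses new vertices, and the scores are self-normalized. This avoids the Gaussian conditioning that makes up most of \cite{DL22}.
\item Ding and Li \cite[Section 1.3]{DL22} predicted that no fixed exponent works as $\rho\to0$. A bound on the degree does not address this, because tree counts of growing degree can be computed with a fixed exponent. Treewidth is a closer proxy. Color coding \cite{AYZ95} handles a pattern with $k$ vertices and treewidth $w$ in time $e^{O(k)}n^{w+O(1)}$, and attaching $K$ seeds to a pattern raises its treewidth by at most $K$. Theorem~\ref{thm-lower} confirms the prediction in this sense, with the constant of Theorem~\ref{thm-main}. It also locates the degree threshold.
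\end{itemize}

\subsection{Discussions and perspectives}

\underline{Scope of the lower bound.} Theorem~\ref{thm-lower} concerns a class of test statistics. It is not a lower bound for all algorithms, and we do not claim that the constant $1$ in Theorem~\ref{thm-main} is optimal for running time. A reduction from a standard average-case problem would be very desirable.

\underline{Sparse graphs.} The density condition in $\mathcal T_w^\alpha$ removes patterns that are too dense to occur in $G$. Some truncation of this kind is needed, as explained in \cite{DDL23}. A power of $\ell$ separates Theorem~\ref{thm-ER} from Theorem~\ref{thm-lower}(iii), and we have not treated vanishing $\rho$ for sparse graphs.

\subsection{Notations}

We write $\|M\|_\HS$ for the Hilbert--Schmidt norm and $\|\cdot\|_{L^p}$ for the norm of a random variable. ``With high probability'' means with probability $1-o(1)$, and $n$ is large except in Section~\ref{sec-lower}. Unnumbered constants $c,C$ may change from line to line. Running time counts operations on real numbers. We call $\mathbf F$ \emph{$\sigma$-sub-Gaussian} if $(X,Y)\sim\mathbf F$ satisfies $\E e^{tX},\E e^{tY}\le e^{\sigma^2t^2/2}$ for all real $t$. The overlap of an injection $\psi$ from a subset of $V$ to $\sV$ is $\ov(\psi)=\sum_{\{u,v\}}G_{u,v}\sG_{\psi(u),\psi(v)}$, summed over the edges inside its domain. For a matrix $M$ indexed by $U\times\mathsf U\subset V\times\sV$, put
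\[
\tr_\pi M=\sum_{u\in U\cap\pi^{-1}(\mathsf U)}M(u,\pi(u))\,,\qquad \snr(M)=\frac{\rho\,\tr_\pi M}{\|M\|_\HS}\,,
\]
with $\snr(0)=0$. Isolated vertices of a multigraph $H$ are discarded, and $v(H),e(H)$ count its vertices and edges.

\section{An iterative matching algorithm}\label{sec-alg}

We begin with the heuristics. Suppose a matrix $M$ tends to be larger on true pairs than on false ones. A new pair $(v,\sv)$ can be scored by $\sum_{u,\mathsf u}G_{v,u}M(u,\mathsf u)\sG_{\sv,\mathsf u}$, and a true pair then gains about $\lambda=\snr(M)$ standard deviations. Hence we may keep only a fraction $e^{-c\lambda^2}$ of the candidates for $v$ and usually retain $\pi(v)$. The indicator matrix of the kept pairs has $\snr$ about $\rho e^{c\lambda^2/2}$, which exceeds $\lambda$ once $\lambda\ge C\sqrt{1+\ell}$. From $K$ seeds we can build a matrix with $\snr$ of order $\rho(1+\rho^2)^{K/2}$, so $K\approx\rho^{-2}\ell$ seeds start the process.

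The plan of guessing seeds, amplifying, and selecting by overlap is that of \cite{DL22}. Guessing vertices, filtering with fresh vertices, and amplifying through an exponential recursion all have precedents for planted clique \cite{AKS98,DGP14,DM15}. In Sections~\ref{sec-alg} and~\ref{sec-analysis}, $\mathbf F$ is $\sigma$-sub-Gaussian and constants may depend on $\sigma$.

\subsection{Preprocessing}

Let $\Lambda\ge1$ be the constant chosen in \eqref{eq-Lambda}, and set
\[
\lambda_t=2^{t-1}\Lambda\sqrt{1+\ell}\,,\quad t^*=\min\{t\ge1:\lambda_t\ge(\log n)^2\}\,,\quad n_t=\Big\lfloor\frac{n}{10\cdot2^t}\Big\rfloor\,,\quad L_t=\Big\lfloor\frac{\rho^2n_t^3}{16n^2\lambda_t^2}\Big\rfloor\,.
\]
Since $\ell\le\log n$, for $t\le t^*$ both $2^t$ and $\lambda_t$ are at most $4(\log n)^2$. Let
\begin{equation}\label{eq-K}
K=\min\{k:(1+\rho^2)^k\ge(200\lambda_1/\rho)^2\}\,.
\end{equation}
Fix $V_0\subset V$ of size $K$. A \emph{guess} is an injection $\psi:V_0\to\sV$, and we write $\sV_0=\psi(V_0)$. For each guess we make five \emph{runs}. A run has layers $V_t\subset V\setminus V_0$ and $\sV_t\subset\sV\setminus\sV_0$ of size $n_t$, for $1\le t\le t^*$. All layers of all five runs are disjoint, and they are chosen by a fixed rule that ignores $G$ and $\sG$. There is room for them whenever $K\le n/2$. We now describe one run, writing $V_{\le t}=V_0\cup\dots\cup V_t$ and similarly $\sV_{\le t}$.

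\subsection{Initialization}

For $v\in V_1$ and $\sv\in\sV_1$, define
\begin{equation}\label{eq-init}
M_1(v,\sv)=\prod_{u\in V_0}\big(1+\rho\,G_{v,u}\sG_{\sv,\psi(u)}\big)\,.
\end{equation}

\subsection{Iteration}

Suppose that the $V_t\times\sV_t$ matrix $M_t$ has been built. For $v\notin V_{\le t}$ and $\sv\notin\sV_{\le t}$, let $a_v=(G_{v,u})_{u\in V_t}$ and $b_\sv=(\sG_{\sv,\mathsf u})_{\mathsf u\in\sV_t}$. Define the score
\begin{equation}\label{eq-score}
Z_t(v,\sv)=\frac{\langle a_v,M_tb_\sv\rangle}{\N(M_tb_\sv)}\,,
\end{equation}
with $0/0=0$. Here $\N$ is the Euclidean norm; another norm will be used in Section~\ref{sec-ER}. For $t<t^*$, the \emph{list} of $v\in V_{t+1}$ consists of the $L_{t+1}$ vertices $\sv\in\sV_{t+1}$ with the highest scores. Ties are always broken by a fixed order. Set $M_{t+1}(v,\sv)=1$ if $\sv$ is on the list of $v$, and $M_{t+1}(v,\sv)=0$ otherwise.

\subsection{Finishing}

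For each $v\notin V_{\le t^*}$, the run \emph{votes} for the vertex $\sv\notin\sV_{\le t^*}$ that maximizes $Z_{t^*}(v,\sv)$. Let $\pi_\psi$ equal $\psi$ on $V_0$, and let $\pi_\psi(v)=\sv$ if at least three runs vote for $\sv$ at $v$. We discard $\psi$ unless this defines a bijection. The output $\hat\pi$ is the remaining $\pi_\psi$ of largest overlap.

\begin{Theorem}\label{thm-subG}
There is $\theta_0=\theta_0(\sigma)\in(0,1/10]$ such that $\hat\pi=\pi$ with high probability whenever $\mathbf F$ is $\sigma$-sub-Gaussian and $\rho^2\ge n^{-\theta_0}$.
\end{Theorem}

\subsection{Formal description and running time}

\begin{algorithm}[H]
\caption{List Matching Algorithm}\label{algo}
\begin{algorithmic}[1]
\FOR{each injection $\psi:V_0\to\sV$}
\FOR{each of the five runs}
\STATE Compute $M_1$ from \eqref{eq-init}.
\STATE For $t=1,\dots,t^*-1$, compute $Z_t$ on $V_{t+1}\times\sV_{t+1}$ and form $M_{t+1}$.
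\STATE Compute $Z_{t^*}$ and cast the votes.
\ENDFOR
\STATE Form $\pi_\psi$ by majority, and keep it if it is a bijection.
\ENDFOR
\RETURN a kept bijection of largest overlap, or FAIL if there is none.
\end{algorithmic}
\end{algorithm}

\begin{Proposition}\label{prop-time}
Each guess costs $O(n^3)$ operations. Hence Algorithm~\ref{algo} runs in time $O(n^{K+3})$, and $K\le\rho^{-2}(\ell+\log(1+\ell)+C)$.
\end{Proposition}
\begin{proof}
The initialization costs $O(Kn^2)$. Round $t$ consists of two matrix products and some sorting, and costs $O(n_t^3)$. Finishing and evaluating the overlap cost $O(n^3)$. The bound on $K$ follows from \eqref{eq-K}, from $1/\log(1+\rho^2)\le\rho^{-2}+1$, and from $\ell\le\rho^{-2}$.
\end{proof}

Since $\rho^{-2}(\log(1+\ell)+C)\le\eta\rho^{-2}\ell+C(\eta)$, these two statements give Theorem~\ref{thm-main} for $\rho^2\ge n^{-\theta_0}$. Smaller correlations are treated in Section~\ref{sec-small}.

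\section{Analysis of the algorithm}\label{sec-analysis}

Theorem~\ref{thm-subG} follows from the next proposition together with Lemma~\ref{lem-overlap}, which says that $\pi$ has the largest overlap.

\begin{Proposition}\label{prop-main}
Under the assumptions of Theorem~\ref{thm-subG}, the correct guess $\psi=\pi|_{V_0}$ gives $\pi_\psi=\pi$ with high probability.
\end{Proposition}

\subsection{Outline of proof}

We prove by induction that $\snr(M_t)\ge\lambda_t$. The obstacle is that disjoint layers do not give independent data: the partner of a vertex of $V_{t+1}$ may have been used earlier on the $\sV$ side. However, a \emph{true} pair in $V_{t+1}\times\sV_{t+1}$ is new on both sides, and only true pairs contribute to $\tr_\pi M_{t+1}$. Previously used vertices cannot inflate $\|M_{t+1}\|_\HS$, because all lists have the same length. They cannot crowd the list of a new vertex either, because the denominator in \eqref{eq-score} controls the score for every value of $b_\sv$.

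\subsection{A few probability inequalities}

We use Bernstein's inequality in its standard tail and moment forms \cite[Chapter 2]{Ver18}. The first lemma is a weak Hanson--Wright inequality, proved by decoupling as in \cite{RV14,DL22}. A bound of this type is also applied to unused vertices in \cite{HJLL26}.

\begin{Lemma}\label{lem-tails}
There is a constant $C_0\ge1$ with the following property. Let $(X_i,Y_i)$ be at most $n$ independent samples from $\mathbf F$. Let $y$ be a fixed vector, $M$ a fixed square matrix, and $2\le p\le4\log n$. Then each of the inequalities
\[
|\langle X,y\rangle|\le C_0\sqrt p\,\N(y)\,,\quad \N(MY)\le C_0\sqrt p\,\|M\|_\HS\,,\quad |\langle X,MY\rangle-\rho\tr M|\le C_0p\,\|M\|_\HS
\]
holds with probability at least $1-e^{-p}$.
\end{Lemma}
\begin{proof}
By Markov's inequality it suffices to prove the same bounds for the $L^p$ norms. The first is the moment bound for sub-Gaussian sums. It gives the second, since
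\begin{equation}\label{eq-mink}
\big\|\,\|MY\|_2\big\|_{L^p}^2\le\sum_i\|(MY)_i\|_{L^p}^2\,.
\end{equation}
For the third, the diagonal part $\sum_iM_{ii}(X_iY_i-\rho)$ is a sum of independent centered sub-exponential variables, and so has $L^p$ norm at most $Cp\|M\|_\HS$. The off-diagonal part is four times the average of $\sum_{i\in J,j\notin J}M_{ij}X_iY_j$ over all index sets $J$. For fixed $J$ the vectors $(X_i)_{i\in J}$ and $(Y_j)_{j\notin J}$ are independent. Applying the first bound conditionally and then the second shows that each such sum has $L^p$ norm at most $Cp\|M\|_\HS$.
\end{proof}

\begin{Lemma}\label{lem-overlap}
If $\rho^2n/\log n\to\infty$, then with high probability $\pi$ is the unique bijection of largest overlap.
\end{Lemma}
\begin{proof}
Condition on $\pi$ and write $(X_e,Y_e)=(G_e,\sG_{\pi(e)})$. Let $\tau$ be a permutation of $V$ that moves $k\ge2$ vertices. If $\tau(u)\ne u$, then $\tau$ fixes at most one edge at $u$. Thus $\tau$ moves $m\ge k(n-2)/2$ edges. We have $\ov(\pi)-\ov(\pi\circ\tau)=\sum X_eY_e-\sum X_eY_{\tau(e)}$, with both sums over the moved edges. The first sum has independent terms and mean $\rho m$. Color the moved edges with three colors so that $e$ and $\tau(e)$ always differ. This splits the second sum into three sums of independent centered terms. By Bernstein's inequality, each of the four sums is within $\rho m/5$ of its mean except with probability $2e^{-c\rho^2m}$. Finally, $\sum_{k\ge2}8n^ke^{-c\rho^2k(n-2)/2}=o(1)$.
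\end{proof}

\subsection{Conditional distributions}

Fix the correct guess $\psi$ and one run, and put $I_t=V_t\cap\pi^{-1}(\sV_t)$. Given $\psi$, the size $|I_t|$ is hypergeometric with mean $n_t^2/(n-K)=n^{1-o(1)}$ and variance at most its mean. So with high probability
\begin{equation}\label{eq-I}
|I_t|\ge n_t^2/(2n)\quad\text{for }1\le t\le t^*.
\end{equation}
From now on we condition on a $\pi$ satisfying \eqref{eq-I}. The variables $\xi_{u,v}=(G_{u,v},\sG_{\pi(u),\pi(v)})$ are then independent over the edges. For $t\ge0$ define
\[
U_t=V_{\le t}\cup\pi^{-1}(\sV_{\le t})\,,
\]
and let $\mathcal F_t$ be generated by the $\xi_{u,v}$ with $u,v\in U_t$. For $t\ge1$ the matrix $M_t$ is $\mathcal F_t$-measurable. Call $v$ \emph{$t$-fresh} if $v\notin U_t$. Every vertex of $I_{t+1}$ is $t$-fresh. The rows $R_v=(\xi_{v,u})_{u\in U_t}$ of the $t$-fresh vertices are independent of each other and of $\mathcal F_t$.

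Suppose that variables $\zeta_{v,v'}$ are given for some pairs with $v$ fresh. Suppose also that $\zeta_{v,v'}$ is determined by $\mathcal F_t$, by $R_v$, and by $R_{v'}$ if $v'$ is fresh. Each term is then conditionally independent of all but at most $4n$ terms, so
\begin{equation}\label{eq-var}
\Var\Big(\sum\zeta_{v,v'}\,\Big|\,\mathcal F_t\Big)\le4n^3\max\E[\zeta_{v,v'}^2\mid\mathcal F_t]\,.
\end{equation}
This applies to functions of $Z_t(v,\pi(v'))$. Indeed $a_v$ is part of $R_v$, while $b_{\pi(v')}$ is part of $R_{v'}$ if $v'$ is fresh and is $\mathcal F_t$-measurable otherwise.

\begin{Lemma}\label{lem-score}
Let $t\ge1$, let $v$ be $t$-fresh, and let $2\le p\le4\log n$.
\begin{enumerate}
\item[(i)] If $\sv\notin\sV_{\le t}$ and $\sv\ne\pi(v)$, then $\Pb[Z_t(v,\sv)>C_0\sqrt p\mid\mathcal F_t]\le e^{-p}$.
\item[(ii)] If $\snr(M_t)\ge\lambda\ge2C_0p$, then $\Pb[Z_t(v,\pi(v))<\lambda/(2C_0\sqrt p)\mid\mathcal F_t]\le2e^{-p}$.
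\end{enumerate}
\end{Lemma}
\begin{proof}
In (i), $a_v$ is independent of $(\mathcal F_t,b_\sv)$, so we apply the first bound of Lemma~\ref{lem-tails} with $y=M_tb_\sv$. For (ii), let $M(u,u')=M_t(u,\pi(u'))$, extended by zeros to $U_t\times U_t$, and write $R_v=(X,Y)$. Then $\tr M=\tr_\pi M_t$ and $Z_t(v,\pi(v))=\langle X,MY\rangle/\N(MY)$. By Lemma~\ref{lem-tails}, except with probability $2e^{-p}$, the numerator is at least $\frac\lambda2\|M\|_\HS$ and the denominator is at most $C_0\sqrt p\,\|M\|_\HS$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-main}}

Choose $\Lambda$ so large that
\begin{equation}\label{eq-Lambda}
\Lambda^2>16C_0^4(15+2\log\Lambda)\,.
\end{equation}
In particular $\Lambda\ge8C_0$.

\subsubsection{Step 1: initialization}

\begin{Lemma}\label{lem-init}
If $\theta_0$ is small enough and $\rho^2\ge n^{-\theta_0}$, then $\snr(M_1)\ge\lambda_1$ with high probability.
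\end{Lemma}
\begin{proof}
Put $\chi=(1+\rho^2)^K$. By \eqref{eq-K}, $\chi\le2(200\lambda_1/\rho)^2\le n^{2\theta_0}$. The factors in \eqref{eq-init} are independent. Hence $\E M_1(v,\sv)=\chi$ for a true pair, and $\E M_1(v,\sv)^2=\chi$ for a false pair. In both cases, expanding the fourth power shows that each factor has fourth moment at most $1+C_1\rho^2\le(1+\rho^2)^{C_1}$, for a constant $C_1\ge1$. With $\theta_0=\min\{1/10,1/(4C_1)\}$ we get $\E M_1(v,\sv)^4\le\chi^{C_1}\le n^{1/2}$.

Now $\tr_\pi M_1$ is a sum of independent terms, with mean $|I_1|\chi$ and variance at most $n^{5/4}$. Also $\|M_1\|_\HS^2$ has mean at most $n_1^2\chi+n^{5/4}$, and variance at most $4n^{7/2}$ because each term is independent of all but $4n$ terms. By Chebyshev's inequality and \eqref{eq-I}, with high probability $\tr_\pi M_1\ge\chi n_1^2/(4n)$ and $\|M_1\|_\HS\le2n_1\sqrt\chi$. Then
\[
\snr(M_1)\ge\frac{\rho\sqrt\chi\,n_1}{8n}\ge\frac{\rho\sqrt\chi}{200}\ge\lambda_1\,.\qedhere
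\]
\end{proof}

\subsubsection{Step 2: iteration}

\begin{Lemma}\label{lem-iter}
Let $\rho^2\ge n^{-1/10}$ and $1\le t<t^*$. On the event $\snr(M_t)\ge\lambda_t$, we have
\[
\Pb[\snr(M_{t+1})<\lambda_{t+1}\mid\mathcal F_t]\le n^{-1/2}.
\]
\end{Lemma}
\begin{proof}
All probabilities are conditional on $\mathcal F_t$. Write $I=I_{t+1}$, $L=L_{t+1}$ and $z=\lambda_t/(4C_0)$. Note that $|I|=n^{1-o(1)}$ and $L\ge n^{0.9-o(1)}$.

The events $\{Z_t(v,\pi(v))\ge z\}$ for $v\in I$ are independent. Each has probability at least $0.9$, by Lemma~\ref{lem-score}(ii) with $p=4$. So at least $0.8|I|$ of them occur, except with probability $O(1/|I|)$.

Next take $p=\log(10n_{t+1}/L)\in[2,4\log n]$. Since $L/n_{t+1}\ge\rho^24^{-t-1}/(2000\lambda_{t+1}^2)$, we have
\[
p\le\log(8\cdot10^4\Lambda^2)+t\log16+2\ell\le(15+2\log\Lambda)\,4^{t-1}(1+\ell)\,.
\]
Thus $C_0\sqrt p<z$ by \eqref{eq-Lambda}. Let $B$ count the false pairs in $I\times\sV_{t+1}$ with score at least $z$. Lemma~\ref{lem-score}(i) gives $\E B\le|I|L/10$, and \eqref{eq-var} gives $\Var B\le4n^3$. Hence $B\le|I|L/5$ except with probability $n^{-0.8+o(1)}$. In that case at most $|I|/5$ vertices of $I$ have $L$ or more false candidates with score at least $z$.

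When both conclusions hold, $\pi(v)$ is on the list of $v$ for at least $0.6|I|$ vertices $v\in I$. Then $\tr_\pi M_{t+1}\ge n_{t+1}^2/(4n)$, while $\|M_{t+1}\|_\HS^2=n_{t+1}L$ always. The definition of $L$ now gives $\snr(M_{t+1})\ge\lambda_{t+1}$.
\end{proof}

\subsubsection{Step 3: finishing}

This step does not restrict $\rho$, and it uses only the $\mathcal F_{t^*}$-measurability of $M_{t^*}$.

\begin{Lemma}\label{lem-finish}
If $\snr(M_{t^*})\ge(\log n)^2$ with high probability in each run, then $\pi_\psi=\pi$ with high probability.
\end{Lemma}
\begin{proof}
Apply Lemma~\ref{lem-score} with $p=4\log n$ and take a union bound over all pairs and runs. With high probability, every $t^*$-fresh vertex has true score at least $(\log n)^{3/2}/(4C_0)$ and false scores at most $2C_0\sqrt{\log n}$. So each run votes correctly at all of its fresh vertices. A vertex $v\notin V_0$ lies in a layer of at most one run, and the same holds for $\pi(v)$. Therefore $v$ is fresh in at least three runs.
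\end{proof}

Since $t^*=O(\log\log n)$, Lemmas~\ref{lem-init}, \ref{lem-iter} and~\ref{lem-finish} prove Proposition~\ref{prop-main}.

\section{Polynomially small correlation}\label{sec-small}

We now complete the proof of Theorem~\ref{thm-main}. Let $\mathbf F$ be normal and write $\rho^2=n^{-\theta}$, where $\theta_0<\theta<1$. Here the products \eqref{eq-init} may be dominated by rare values. We therefore use more seeds, and recover the extra cost by discarding most guesses early.

\subsection{Pruning the guesses}

Enumerate $V=\{u_1,\dots,u_n\}$. An injection $\psi:\{u_1,\dots,u_k\}\to\sV$ has \emph{length} $k$, and it is \emph{plausible} if
\[
\ov(\psi)\ge\rho\binom k2-k\log n\,.
\]
The \emph{pruned search} extends injections one vertex at a time and keeps only plausible ones. It costs $O(n^3)$ per kept injection.

\begin{Lemma}\label{lem-prune}
With high probability, the restrictions of $\pi$ of all lengths are plausible. The expected number of plausible injections of length $k\ge2$ is at most
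\begin{equation}\label{eq-count}
e^{1/\rho^2}\sum_{d=0}^k\exp\Big\{d\log(enk\rho^2)-(1-5\rho)\frac{\rho^2d^2}{4}\Big\}\,.
\end{equation}
\end{Lemma}
\begin{proof}
By Bernstein's inequality, the restriction of $\pi$ of length $k$ is implausible with probability at most $\exp(-c\min\{\log^2n,k\log n\})$. These bounds sum to $o(1)$.

Condition on $\pi$, and let $\psi$ of length $k$ differ from $\pi$ at exactly $d$ vertices. As in Lemma~\ref{lem-overlap}, at least $d(k-2)/2$ edges have $\psi(e)\ne\pi(e)$. So $\E\ov(\psi)\le\rho\binom k2-\rho d(k-2)/2$. The $k(k-1)$ Gaussian variables in $\ov(\psi)$ have a covariance matrix of operator norm at most $1+\rho$. Hence $\ov(\psi)$ is distributed as $\sum_{i\le k(k-1)}\mu_ig_i^2$, with independent standard normal $g_i$ and $|\mu_i|\le(1+\rho)/2$. For $t=\rho d/k\le\rho$,
\[
\log\E e^{t(\ov(\psi)-\E\ov(\psi))}\le\sum_i\frac{t^2\mu_i^2}{1-2t|\mu_i|}\le(1+5\rho)\frac{\rho^2d^2}4\,.
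\]
Since $\rho\log n=o(1)$, the probability that $\psi$ is plausible is at most
\[
\exp\Big\{-t\Big(\frac{\rho d(k-2)}2-k\log n\Big)+(1+5\rho)\frac{\rho^2d^2}4\Big\}\le\exp\Big\{d-(1-5\rho)\frac{\rho^2d^2}4\Big\}\,.
\]
The number of such $\psi$ is at most $\binom kdn^d\le(nk\rho^2)^d\rho^{-2d}/d!\le(nk\rho^2)^de^{1/\rho^2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

Fix $\theta_1\in(\theta_0,1)$ with $(2-\theta_1)^2\le(1+\eta/2)\theta_1$. In both cases below, the expected running time is at most $n^{(1+\eta/2+o(1))\rho^{-2}\ell}$. We stop after $n^{(1+\eta)\rho^{-2}\ell}$ operations, which by Markov's inequality loses only $o(1)$ in the success probability. In \eqref{eq-count} we write $d=y\rho^{-2}\log n$, and we recall that $\ell=\theta\log n$.

\medskip\noindent\textbf{Case 1:} $\theta\ge\theta_1$. Run the pruned search to length $n$ and output the kept bijection of largest overlap. With high probability $\pi$ is kept. Moreover, when $\rho^2\ge(4+\epsilon)\log n/n$, with high probability $\pi$ is the unique maximizer of the overlap among all bijections (\cite[Theorem 1]{Gan20}, \cite[Theorem 1]{WXY21}). So the output is $\pi$. For every $k\le n$, the logarithm of \eqref{eq-count} is at most
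\[
\rho^{-2}\log^2n\,\Big(\max_{y\ge0}\big\{(2-\theta)y-y^2/4\big\}+o(1)\Big)=\big((2-\theta)^2+o(1)\big)\rho^{-2}\log^2n\,.
\]
This gives the claimed time, by the choice of $\theta_1$.

\medskip\noindent\textbf{Case 2:} $\theta_0<\theta<\theta_1$. Put $s=\sqrt{1-\theta}$, which is bounded away from $0$ and $1$. Take $K=\lceil2(1-s)\rho^{-2}\log n\rceil=o(n)$ and $V_0=\{u_1,\dots,u_K\}$. Run the pruned search to length $K$. For $k\le K$ we have $k\rho^2=O(\log n)$, so the logarithm of \eqref{eq-count} is at most
\[
\rho^{-2}\log^2n\,\Big(\max_{0\le y\le2(1-s)}\{y-y^2/4\}+o(1)\Big)=(\theta+o(1))\rho^{-2}\log^2n\,.
\]
This again gives the claimed time. Apply Algorithm~\ref{algo} to the kept guesses only, with $t^*=1$ and with the following initialization. For $a=(G_{v,u})_{u\in V_0}$ and $b=(\sG_{\sv,\psi(u)})_{u\in V_0}$, let $M_1(v,\sv)$ be the indicator of
\[
\langle a,b\rangle/\|b\|_2\ge(1+s)\rho\sqrt K\,.
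\]

Consider the correct guess. For a false pair the left side is standard normal, so the event has probability $p_0\le n^{-(1-s)(1+s)^2}$. For a true pair, given $b$, the left side is normal with mean $\rho\|b\|_2$ and variance $1-\rho^2$. Since $\|b\|_2\ge\sqrt K$ with probability $1/2-o(1)$, the event has probability $p_1\ge n^{-s^2(1-s)-o(1)}$. The binomial variable $\tr_\pi M_1$ is therefore at least $cnp_1$ with high probability. By Markov's inequality, $\|M_1\|_\HS^2\le(n^2p_0+np_1)\log n$ with high probability. Using $\rho^2=n^{-(1-s^2)}$, we obtain
\[
\snr(M_1)^2\ge n^{-o(1)}\rho^2\min\{p_1^2/p_0,\,np_1\}\ge n^{\min\{s(1-s)^2,\,s^3\}-o(1)}\ge(\log n)^4\,.
\]
The correct guess is kept with high probability, so Lemmas~\ref{lem-finish} and~\ref{lem-overlap} show that the output is $\pi$. \qed

\section{Erd\H{o}s--R\'enyi graphs}\label{sec-ER}

This section proves Theorem~\ref{thm-ER}. Put $\beta=1-\alpha$, so that $nq=n^{\beta+o(1)}$. The entries of $G$ and $\sG$ are bounded in absolute value by $q^{-1/2}$. A product of two entries is bounded by $1/q$ and has variance at most $1/q$. The proof of Lemma~\ref{lem-overlap} thus goes through with $e^{-c\rho^2qm}$ in place of $e^{-c\rho^2m}$. We change two things in Algorithm~\ref{algo}: the norm $\N$ and the initialization.

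\subsection{The normalization}

Let $\N(y)=\|y\|_2+q^{-1/2}(\log n)\|y\|_\infty$. Call $M$ \emph{flat} if its entries are at most $\mu\|M\|_\HS$ in absolute value, where $\mu=(nq)^{1/4}/n$.

\begin{Lemma}\label{lem-flat}
With this norm, Lemma~\ref{lem-tails} holds for flat $M$, with an absolute constant $C_0$.
\end{Lemma}
\begin{proof}
Bernstein's inequality gives $\|\langle X,y\rangle\|_{L^p}\le C(\sqrt p\|y\|_2+pq^{-1/2}\|y\|_\infty)$, which proves the first bound. Normalize $\|M\|_\HS=1$. By \eqref{eq-mink},
\[
\big\|\,\|MY\|_2\big\|_{L^p}^2\le Cp+Cp^2n\mu^2/q\le Cp\,.
\]
Using moments of order $4\log n$, we also get $\|\,\|MY\|_\infty\|_{L^p}\le C\mu\sqrt n\log n$. After multiplication by $q^{-1/2}\log n$ this is $o(1)$, and the second bound follows. Both estimates remain true for every submatrix of $M$, so the decoupling argument is unchanged. Finally, the diagonal part has $L^p$ norm at most $C(\sqrt{pn\mu^2/q}+p\mu/q)=o(1)$.
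\end{proof}

Since $\rho$ is fixed, for $t\ge2$ the zero-one matrix $M_t$ has $\|M_t\|_\HS=\sqrt{n_tL_t}=n^{1-o(1)}$, and so is flat. Lemmas~\ref{lem-score}, \ref{lem-iter} and~\ref{lem-finish} use $\mathbf F$ only through Lemma~\ref{lem-tails}. It therefore remains to build an $\mathcal F_1$-measurable $M_1$ that, with high probability, is flat and has $\snr(M_1)\ge\lambda_1$.

\subsection{The initialization}

We use paths decorated with seeds, as in \cite{HJLL26}, but attach the seeds at the highest rate that the density allows. Set
\[
m=\lceil1+\ell\rceil\,,\qquad j(i)=\lfloor\alpha(i-1)/\beta\rfloor+1\quad(1\le i\le m)\,,\qquad T=j(m)+\lceil1/\beta\rceil+1\,.
\]
Let $m_j=|\{i:j(i)=j\}|$ and $\gamma=1/(20T)$. Let $R$ be the least positive integer with $R^{m/2}\gamma^T\rho^{T+m}\ge2\lambda_1$, and take $K=mR$. We have $T\le\alpha m/\beta+C(\alpha)$, hence $T+m\le m/\beta+C(\alpha)$. Also $\rho^{-2/m}\le e$. Thus $R\le C(\alpha)\rho^{-2/\beta}m^{2\alpha/\beta}$, and $K$ obeys the bound in Theorem~\ref{thm-ER}.

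Split $V_0$ into $m$ groups of size $R$. A \emph{word} $\omega=(\omega_1,\dots,\omega_m)$ picks one seed from each group. Fix disjoint sets $W_1,\dots,W_T\subset V_1$ and $\mathsf W_1,\dots,\mathsf W_T\subset\sV_1$ of size $n'=\lfloor n_1/T\rfloor$. For $v\in W_j$ define
\[
f_j^\omega(v)=\prod_{i:j(i)=j}G_{v,\omega_i}\cdot\frac1{\sqrt{n'}}\sum_{u\in W_{j-1}}G_{v,u}f^\omega_{j-1}(u)\,,
\]
where for $j=1$ the normalized sum is replaced by $1$. Define $\mathsf f_j^\omega$ on $\mathsf W_j$ in the same way, using $\sG$ and the seeds $\psi(\omega_i)$. Let $M_1(v,\sv)=\sum_\omega f_T^\omega(v)\mathsf f_T^\omega(\sv)$ on $W_T\times\mathsf W_T$, and let $M_1$ vanish elsewhere. It is computed in time $O(n^2)$.

\begin{Lemma}
For the correct guess, with high probability $M_1$ is flat and $\snr(M_1)\ge\lambda_1$.
\end{Lemma}
\begin{proof}
Let $x_0=0$ and $x_j=\alpha m_j+\max\{x_{j-1}-\beta,0\}$. Then $x_j=\alpha r-\beta(j-j')$ for some $j'\le j$, where $r=m_{j'}+\dots+m_j$. The definition of $j(i)$ gives $\alpha(r-1)<\beta(j-j'+1)$. Hence $x_j<1$.

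Let $J_j=W_j\cap\pi^{-1}(\mathsf W_j)$. As for \eqref{eq-I}, we may condition on a $\pi$ with $|J_j|=(\gamma+o(1))n'$ for all $j$. We claim that with high probability, for all $j,\omega,\omega'$,
\begin{align}
\frac1{n'}\sum_{v\in W_j}f_j^\omega(v)^4&\le n^{x_j+o(1)}\,,\label{eq-f4}\\
\frac1{n'}\langle f_j^\omega,f_j^{\omega'}\rangle&=\mathbf 1\{\omega_i=\omega_i'\text{ whenever }j(i)\le j\}+o(1)\,,\label{eq-f2}\\
\frac1{n'}\sum_{v\in J_j}f_j^\omega(v)\mathsf f_j^\omega(\pi(v))&=\gamma^j\rho^{\,j-1+m_1+\dots+m_j}+o(1)\,,\label{eq-ff}
\end{align}
and that \eqref{eq-f4} and \eqref{eq-f2} also hold for $\mathsf f$. The number of these statements does not depend on $n$. We induct on $j$; for $j=1$ the factors that come from step $j-1$ are absent.

Condition on the entries of $G$ inside $V_0\cup W_1\cup\dots\cup W_{j-1}$. The vectors $(f_j^\omega(v))_\omega$ are then independent over $v\in W_j$. By the induction hypothesis, the fourth moment of $f_j^\omega(v)$ is at most
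\[
q^{-m_j}\Big(3+o(1)+\frac{n^{x_{j-1}+o(1)}}{qn'}\Big)=n^{x_j+o(1)}\,.
\]
Markov's inequality gives \eqref{eq-f4}. The mean of $f_j^\omega(v)f_j^{\omega'}(v)$ is $\frac1{n'}\langle f_{j-1}^\omega,f_{j-1}^{\omega'}\rangle$ if the words agree at all $i$ with $j(i)=j$, and is $0$ otherwise. The variance of the average in \eqref{eq-f2} is at most $n^{x_j-1+o(1)}=o(1)$, which proves \eqref{eq-f2}. The same argument applies to $\mathsf f$.

For \eqref{eq-ff}, condition instead on all $\xi_{u,u'}$ inside $V_0\cup\bigcup_{j'<j}(W_{j'}\cup\pi^{-1}(\mathsf W_{j'}))$. This set is disjoint from $J_j$, so the terms in \eqref{eq-ff} are independent. Each has mean $\rho^{m_j+1}$ times the left side of \eqref{eq-ff} for $j-1$, or mean $\rho^{m_1}$ if $j=1$. Each has second moment at most $n^{x_j+o(1)}$, by the Cauchy--Schwarz inequality. Chebyshev's inequality completes the induction.

Taking $j=T$ gives $\|M_1\|_\HS=(R^{m/2}+o(1))n'$ and $\snr(M_1)=R^{m/2}\gamma^T\rho^{T+m}+o(1)\ge\lambda_1$.

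It remains to check flatness. By \eqref{eq-f2}, $\|f^\omega_{j(m)}\|_\infty=O(\sqrt n)$. For $j>j(m)$ there are no seed factors, and Bernstein's inequality gives with high probability
\[
\|f_j^\omega\|_\infty\le O(\log n)\big(1+(nq)^{-1/2}\|f_{j-1}^\omega\|_\infty\big)\,.
\]
After $\lceil1/\beta\rceil+1$ such steps, $\|f_T^\omega\|_\infty=O(\log n)$, and likewise for $\mathsf f$. The entries of $M_1$ are thus $O(\log^2n)$, so $M_1$ is flat.
\end{proof}

This completes the proof of Theorem~\ref{thm-ER}.

\section{Thresholds for treewidth and degree}\label{sec-lower}

Throughout this section $x=\rho^2$, so $\ell=\log(1/x)$.

\subsection{Reduction to counting}

The following identity is the calculation of \cite{MWXY21,DDL23}, adapted to our classes.

\begin{Lemma}\label{lem-adv}
$\Adv(\mathcal H)^2=\sum_Hx^{e(H)}$, where the sum is over the isomorphism classes of nonempty members of $\mathcal H$ with at most $n$ vertices.
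\end{Lemma}
\begin{proof}
We have $\E_\Pb[h_S(G)\mid\sG,\pi]=\rho^{e(S)}h_{\pi(S)}(\sG)$, and $\pi$ is independent of $\sG$. So $\varphi_S=\E_\Pb[h_S(G)\mid\sG]$ is $\rho^{e(S)}$ times the average of $N_S$ orthonormal functions, where $N_S$ is the number of copies of $S$ on $n$ vertices. Thus $\E\varphi_S^2=x^{e(S)}/N_S$. For $f=\sum_Sh_Sg_S$,
\[
\E_\Pb f-\E_\Qb f=\sum_{S\ne\emptyset}\E[g_S\varphi_S]\,,\qquad\Var_\Qb f=\Var g_\emptyset+\sum_{S\ne\emptyset}\E g_S^2\,.
\]
The Cauchy--Schwarz inequality gives the upper bound. Taking $g_S=\varphi_S$ on larger and larger finite families shows that it is sharp.
\end{proof}

\subsection{Counting multigraphs of bounded treewidth}

We need a count of unlabeled multigraphs by edges, with the correct constant in front of $w$. The point of the next lemma is that a spanning tree can be described with a bounded number of bits per vertex.

\begin{Lemma}\label{lem-count}
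There is an absolute constant $C_2$ with the following property. Let $w,b\ge1$ be integers and put $W=w+2b$. Up to isomorphism, the number of connected multigraphs with $v\ge2$ vertices, $v-1+j$ edges and treewidth at most $w$ is at most
\[
C_2^{\,v(1+w/b)}\binom{vW+j-1}{j}\,.
\]
\end{Lemma}
\begin{proof}
Take a rooted tree decomposition of such a multigraph $H$, with bags of size at most $w+1$. The \emph{top} of a vertex is the highest node whose bag contains it. By duplicating bags and inserting intermediate ones, we may assume that each node has at most two children and is the top of at most one vertex.

We first coarsen the decomposition. Repeatedly cut off the subtree of a deepest node whose remaining subtree contains at least $b$ tops. Together with whatever is left at the root, this gives $r\le v/b+1$ connected pieces, each with fewer than $2b$ tops. Merge the bags within each piece. A vertex of a merged bag either has its top in that piece, or has its top above the piece and lies in the original bag at the root of the piece. So we obtain a tree decomposition with $r$ bags of size at most $W$. Their total size is at most $v+(r-1)(w+1)=O(Q)$, where $Q=v(1+w/b)$.

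Next, order the vertices of $H$ by a breadth-first search. The parent map $p$ of the search tree is nondecreasing in this order. List each bag in the induced order, and record the following data.
\begin{enumerate}
\item[(a)] The shape of the decomposition tree and the sizes of its bags. This takes $O(Q)$ bits.
\item[(b)] For each non-root bag $B$ with parent $B'$, the positions of $B\cap B'$ in $B$ and in $B'$. This takes at most $2W(r-1)=O(Q)$ bits.
\item[(c)] For each bag $B$, the restriction of $p$ to those $u\in B$ with $p(u)\in B$. A nondecreasing partial map is determined by its domain and its multiset of values, so there are at most $8^{|B|}$ choices. In total this takes $O(Q)$ bits.
\end{enumerate}
The orders on the bags are consistent, and the bags containing a given vertex form a subtree. Hence (a) and (b) determine the vertex set and the bags up to relabeling. Every edge lies in some bag, so (c) then determines the search tree. The other $j$ edges form a multiset of pairs that share a bag. Each such pair lies in the highest bag of one of its two vertices, so there are at most $vW$ of these pairs. The bound follows.
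\end{proof}

\subsection{Proof of Theorem~\ref{thm-lower}}

We may assume that $x$ is small in terms of $\eta$ or $\alpha$. For the family under consideration, let $a_v$ be the sum of $x^{e(H)}$ over its connected isomorphism classes with $v$ vertices. Each family contains the components of its members. Lemma~\ref{lem-adv} therefore gives
\begin{equation}\label{eq-exp}
1+\Adv^2\le\prod_{H\text{ connected}}\big(1-x^{e(H)}\big)^{-1}\le\exp\Big(2\sum_{v\ge2}a_v\Big)\,.
\end{equation}
We shall use $\sum_j\binom{N+j-1}{j}y^j=(1-y)^{-N}$ for $0\le y<1$. In particular, counting labeled multigraphs on $v_0$ vertices gives
\begin{equation}\label{eq-smallv}
\sum_{v\le v_0}a_v\le(1-x)^{-v_0^2}-1\,.
\end{equation}

\noindent\textbf{Part (i), treewidth.} Take $w=\lfloor(1-\eta)\ell/x\rfloor$ and $b=\lceil\eta\ell/(5x)\rceil$. Then $w/b\le5/\eta$, and $(1-x)^{-W}\le e^{xW/(1-x)}\le x^{-(1-\eta/2)}$. By Lemma~\ref{lem-count},
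\begin{equation}\label{eq-av}
a_v\le C(\eta)^vx^{v-1}(1-x)^{-vW}\le x^{-1}\big(C(\eta)x^{\eta/2}\big)^v\,.
\end{equation}
With $v_0=\lceil8/\eta\rceil$, the terms with $v>v_0$ sum to $O(x)$. By \eqref{eq-smallv} so do the others, and \eqref{eq-exp} gives $\Adv^2=O(x)$.

\medskip\noindent\textbf{Part (i), degree.} Let $D=(1-\eta)D^*$. There are at most $4^v$ unlabeled trees on $v$ vertices. Choosing a spanning tree and then the other edges, we get for every $\gamma\in(0,1]$
\[
a_v\le4^vx^{v-1}\sum_{j\le D}\binom{\binom v2+j-1}{j}x^j\le4^vx^{v-1}\gamma^{-D}(1-\gamma x)^{-v^2/2}\,.
\]
Put $z=v\sqrt{x/(2D)}$ and $\gamma=\min\{1,z^{-2}\}$. The quantity $D\log(1/\gamma)+\gamma xv^2/2$ equals $Dz^2$ if $z\le1$, and $D(1+2\log z)$ otherwise. In both cases it is at most $2Dz/\sqrt e=v\ell\sqrt{1-\eta}$. For small $x$ we have $\sqrt{1-\eta}/(1-x)\le1-\eta/2$, and hence $a_v\le x^{-1}(4x^{\eta/2})^v$. We conclude as after \eqref{eq-av}. Restricting to simple graphs only decreases the sums, so (i) also holds in the Erd\H{o}s--R\'enyi model.

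\medskip\noindent\textbf{Part (ii), treewidth.} Let $k=\lfloor(1+\eta)\ell/x\rfloor-1$ and $N=\lceil8k/\eta\rceil$. For a suitable $C$ we have $N+k\le n$. Take a path on $N$ vertices and $k$ further vertices, and add any multiset of edges between the two sets. The result has treewidth at most $k+1$. These labeled multigraphs have total weight
\[
x^{N-1}(1-x)^{-kN}\ge e^{N(xk-\ell)}\ge e^{N\eta\ell/2}\ge e^{4k\ell}\,.
\]
Within an isomorphism class, a labeling of this form is determined by the ordered list of the $k$ further vertices and by the direction of the path. So each class occurs at most $2(N+k)^k\le e^{2k\ell}$ times. Thus $\Adv^2\ge e^{2k\ell}\ge1/x$.

\medskip\noindent\textbf{Part (ii), degree.} Let $v=\lceil e\ell/x\rceil\le n$ and $k=\lfloor(1+\eta)D^*\rfloor$. Counting multigraphs with $k$ edges on $v$ labeled vertices gives $\Adv^2\ge x^k\binom v2^k/(k!\,v!)$. By Stirling's formula, as $x\to0$ the logarithm of this bound is
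\[
\frac{\ell^2}x\Big(\frac e2(1+\eta)\big(2-\log(1+\eta)\big)-e+o(1)\Big)\,.
\]
The function $u(2-\log u)$ equals $2$ at $u=1$ and is strictly increasing on $[1,e]$. So the constant is positive, and $\Adv^2\ge1/x$ for small $x$. (The constant in $D^*$ corresponds to Lupanov's classical estimate for the number of graphs with a given number of edges \cite{Lup59}.)

\medskip\noindent\textbf{Part (iii).} Put $\kappa=(1-\alpha)/\alpha$ and take $b=w=\lfloor cx^{-1/(1-\alpha)}\rfloor$, so that $W=3w$. For small $x$ we have $2xW\ge1$. A connected member of $\mathcal T_w^\alpha$ with $v-1+j$ edges has $j\le\kappa v+1$, and hence $x^j\le(2xW)^{\kappa v+1}(2W)^{-j}$. Lemma~\ref{lem-count} gives
\[
a_v\le C_2^{2v}x^{v-1}(2xW)^{\kappa v+1}\Big(1-\frac1{2W}\Big)^{-vW}\le2W\big(2C_2^2\,x(2xW)^\kappa\big)^v\,.
\]
Since $x(2xW)^\kappa\le(6c)^\kappa$, a small $c=c(\alpha)$ ensures that $a_v\le2We^{-v}$. With $v_0=\lceil\log(W/x)\rceil=O(\ell)$, the terms with $v>v_0$ sum to $O(x)$. By \eqref{eq-smallv} the others sum to $O(x\ell^2)$. Now \eqref{eq-exp} gives $\Adv^2=O(x\ell^2)$. \qed

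\end{document}
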